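\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{{\rm i}}
\newcommand{\bl}{{\bf l}}
\newcommand{\bk}{{\bf k}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\qn}[1]{\langle #1\rangle}
\newcommand{\sect}[1]{\bigskip\noindent{\bf #1.}}
\newcommand{\stat}[1]{\medskip\noindent #1.}

\begin{document}

\noindent{\Large Irreducible, Unitary and Indecomposable Representations}

\medskip
\noindent{\Large of the $q$-Deformed Lorentz Algebras}

\vspace{9mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}. For $n\ge3$ and any $q$ which is not a root of unity, every irreducible Harish-Chandra module of the nonstandard deformation $U'_q({\rm so}_{n,1})$ is shown to be a composition factor of the principal series. These modules are listed without repetition, the unitary ones are determined, and the category of modules of finite length is described by a quiver with relations. If $q$ is not real, the only irreducible unitary representation is the trivial one.

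\vspace{2mm}
\noindent{\bf AMS subject classifications (2020)}. 17B37, 17B10, 16G20, 81R50.

\vspace{5mm}

\sect{1} In [1], A.~M.~Gavrilik and A.~U.~Klimyk introduced the deformation now denoted by $U'_q({\rm so}_n)$, together with its real forms. By continuing the Gel'fand--Tsetlin formulas in one entry of the highest weight, they obtained a principal series of $U'_q({\rm so}_{n,1})$. They stated sufficient conditions for its irreducibility and listed unitary series, referring to [2] for unitary constituents of the reducible members. Low ranks were studied further in [3]. N.~Z.~Iorgov and Klimyk announced representations of a second, nonclassical, type [4] and classified the finite-dimensional representations [5] (see also [6]). J.~Disch constructed generic Gel'fand--Tsetlin modules [7]. To our knowledge, it has not been known for general $n$ whether the principal series accounts for all irreducible representations. For $U'_q({\rm so}_{2,2})$, a question of this kind is posed in [8].

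In this Letter we prove that it does, for all $n\ge3$ and all $q$ which are not roots of unity, without assuming finite multiplicities (Theorem 1). We then find all irreducible unitary representations (Theorem 2) and describe the category of representations of finite length (Theorem 3). Theorem 2 corrects [1], where principal and strange unitary series are also asserted for $|q|=1$. The principal series and its constituents are not claimed as new; we derive them because the rest depends on them.

The classical counterparts of these results are due to Harish-Chandra [9], Hirai [10], Gel'fand and Ponomarev [11] and Khoroshkin [12]. Our proofs use no Iwasawa decomposition. We show instead that finite-dimensional representations separate the vectors of modules induced from the compact subalgebra, so that identities read off from the Gel'fand--Tsetlin formulas hold in every representation. This use of finite-dimensional representations goes back to Godement [13]. Separation of the elements of the algebra itself was proved in [14], and reduced matrix elements are the tool of [5].

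\sect{2} Suppose that $q=e^h$ is not a root of unity. The algebra $U_m=U'_q({\rm so}_m)$ has generators $I_1,\dots,I_{m-1}$, which commute if $|i-j|>1$ and satisfy
\begin{equation}
I_i^2I_j-(q+q^{-1})I_iI_jI_i+I_jI_i^2=-I_j\qquad\text{if }|i-j|=1. \tag{1}
\end{equation}
In [1], $I_i$ is written $I_{i+1,i}$ and the parameter is our $q^2$. We may assume that ${\rm Re}\,h\ge0$ and $-\pi<{\rm Im}\,h\le\pi$. Put $q^a=e^{ha}$ and
\[
[a]=\frac{q^a-q^{-a}}{q-q^{-1}},\qquad [a]_+=\frac{q^a+q^{-a}}{q-q^{-1}}.
\]
Then
\begin{equation}
[a]^2-[b]^2=[a]_+^2-[b]_+^2=[a+b][a-b], \tag{2}
\end{equation}
and for $a,b\in\frac12\Z$ this vanishes only if $a=\pm b$.

Fix $n\ge3$ and write
\[
U=U_{n+1},\quad K=U_n,\quad X=I_n,\quad p=\lfloor n/2\rfloor,\quad r=\lceil n/2\rceil .
\]
A {\it representation} of $U'_q({\rm so}_{n,1})$ is a $U$-module in which every vector lies in a finite-dimensional $K$-submodule. It is {\it unitary} if it has a positive definite Hermitian form for which $I_1,\dots,I_{n-1}$ are skew-symmetric and $X$ is symmetric. The case $n=2$, where $K$ is a polynomial ring, is of a different nature and is not considered here (see [3, 15]).

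\sect{3} We use the following results of [5]. Finite-dimensional $U_m$-modules, $m\ge3$, are completely reducible. The irreducible ones are of two types. Those of {\it classical type} are labelled by the integral or half-integral highest weights of ${\rm so}_m$. Those of {\it nonclassical type} are labelled by half-integral highest weights with positive entries and by signs $\epsilon_2,\dots,\epsilon_m$. Below, $m/2-j$ is always added to the $j$th entry of a highest weight.

The finite-dimensional irreducible $K$-modules, or {\it $K$-types}, thus fall into {\it families}: the integral one, the half-integral one, and a nonclassical one for each $(\epsilon_2,\dots,\epsilon_n)$. All notation refers to a fixed family. Put $\Lambda=\frac{n+1}2+\Z$ for the integral family and $\Lambda=\frac n2+\Z$ for the others. The $K$-types $\tau_\bl$ are labelled by rows $l_1>\dots>l_p>0$ with entries in $\Lambda+\frac12$, except that for even $n$ and classical type the condition is $l_1>\dots>l_{p-1}>|l_p|$.

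Call a row $\lambda_1>\dots>\lambda_r\ge0$ in $\Lambda$ {\it dominant}, provided that $\lambda_r>0$ when $n$ is even. Call it {\it signed} if the family is nonclassical, or if $n$ is odd and $\lambda_r>0$. The finite-dimensional irreducible $U$-modules containing $K$-types of the family are the $T_{\lambda,\epsilon}$, with $\lambda$ dominant and $\epsilon=\pm1$. Here $\epsilon$ is $\epsilon_{n+1}$ or the sign of the last entry of the highest weight. It has no effect, and is disregarded, if $\lambda$ is unsigned. The module $T_{\lambda,\epsilon}$ is the sum, without multiplicities, of the $\tau_\bl$ with
\begin{equation}
\lambda_1>l_1>\lambda_2>l_2>\cdots,\quad\text{ending with}\quad
\begin{cases}\lambda_p>|l_p|,& n\text{ even},\\ l_p>\lambda_{p+1},& n\text{ odd}.\end{cases} \tag{3}
\end{equation}
Every $K$-type occurs in some $T_{\lambda,\epsilon}$.

Let $\qn a=[a]_+$ if $n$ is odd and the family is nonclassical, and $\qn a=[a]$ otherwise. For any row $\mu$ put $f_\mu(t)=\prod_i(\qn{\mu_i}^2-\qn t^2)$. In the Gel'fand--Tsetlin basis, $X$ changes only the row $\bl$. Let $\bk=(k_1,\dots,k_{r-1})$ be the next row, and let $t=l_j+\frac12$. By (2), the formulas of [5, Section 3] say that the matrix element from $\bl$ to $\bl+e_j$ is
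\begin{equation}
\left(\frac{f_\lambda(t)\,f_\bk(t)}{d(t)\prod_{i\ne j}([l_i]^2-[l_j]^2)([l_i]^2-[l_j+1]^2)}\right)^{1/2}, \tag{4}
\end{equation}
and that the one from $\bl+e_j$ to $\bl$ is its negative. For odd $n$, $d(t)=[2t+1][2t-1]\qn t^2$. For even $n$, $d(t)=q^{2t}+q^{-2t}\pm(q+q^{-1})$, with the upper sign for classical type.

Say that $\bl$ {\it carries a loop} if $n$ is odd and $l_p\ne\frac12$, or if $n$ is even, the family is nonclassical and $l_p=\frac12$. For such $\bl$ the diagonal matrix element is
\begin{equation}
\gamma\,\epsilon\prod_i\qn{\lambda_i}\prod_i\qn{k_i}\Big/\prod_{j:\ l_j\ne1/2}\qn{l_j+\tfrac12}\qn{l_j-\tfrac12}. \tag{5}
\end{equation}
Here $\gamma=\ii$ for classical type, while for nonclassical type $\gamma=1$ ($n$ odd) or $\gamma=(q^{1/2}-q^{-1/2})^{-1}$ ($n$ even). All other matrix elements vanish. The same formulas with smaller $n$ give $I_2,\dots,I_{n-1}$, and $I_1$ acts by $\ii[l]$ or $\epsilon_2[l]_+$, where $l$ is the last row of the pattern.

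For $h>0$, the numbers $(-1)^{r-j}f_\lambda(t)$, $(-1)^{r-j}f_\bk(t)$ and the denominator in (4) are positive, and we take positive roots. These functions of $h$ have zeros and poles only on $\pi\ii\mathbb Q$. We continue their roots analytically to ${\rm Re}\,h>0$, and by continuity to the remaining values of $h$.

Form a graph whose vertices are the $K$-types. Join $\bl$ and $\bl+e_j$ by a raising and a lowering arrow, both with {\it label} $t=l_j+\frac12$, and add the loops just defined. Then (4) and (5) take the form
\begin{equation}
X=\sum_a w_aC_a, \tag{6}
\end{equation}
where $a$ runs over the arrows between vertices satisfying (3). The weight $w_a$ is $((-1)^{r-j}f_\lambda(t))^{1/2}$ for a raising or lowering arrow, and $\epsilon\prod_i\qn{\lambda_i}$ for a loop. For $a:\tau\to\tau'$, the linear map $C_a:\tau\to\tau'$ {\it does not depend on $\lambda$ and $\epsilon$}. It is nonzero. Indeed, two adjacent vertices have a common row $\bk$, for which all $|k_i|\ne|t|$, and a vertex with a loop has a row $\bk$ without zero entries.

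\sect{4} Let $\sigma=(\sigma_2,\dots,\sigma_r)$ be obtained from a dominant row by deleting its first entry, and call $\sigma$ signed if that row is. Let $S_\sigma$ be the set of $\bl$ satisfying (3) for $\lambda=(\infty,\sigma)$. It is a {\it box}, that is, a product of intervals. The absolute values of the labels in $S_\sigma$ form the set $\Theta_\sigma$ of all $t\in\Lambda\setminus\{\sigma_2,\dots,\sigma_r\}$ such that
\[
t>\sigma_r\ \ (n\text{ odd}),\qquad t\ge0\ \ (n\text{ even, classical}),\qquad t>0\ \ (n\text{ even, nonclassical}).
\]
For a raising or lowering arrow in $S_\sigma$ put $v_a=((-1)^{r-j}f_\sigma(t))^{1/2}\ne0$. For a loop put $v_a=\prod_i\qn{\sigma_i}$, which is nonzero exactly when $\sigma$ is signed. Given $y\in\C$, define $T(y,\sigma)$ on $\bigoplus_{\bl\in S_\sigma}\tau_\bl$ by (6), with
\begin{equation}
w_a=v_a\ \text{(raising)},\quad w_a=(y^2-\qn t^2)v_a\ \text{(lowering)},\quad w_a=yv_a\ \text{(loop)}. \tag{7}
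\end{equation}
On any box in which no label satisfies $\qn t^2=y^2$, a rescaling of the spaces $\tau_\bl$ brings $X$ to the form
\begin{equation}
\sum_{a\text{ not a loop}}(y^2-\qn t^2)^{1/2}v_aC_a+\sum_{a\text{ a loop}}yv_aC_a . \tag{8}
\end{equation}
For $y=\epsilon\qn{\lambda_1}$ and the box $l_1<\lambda_1$, this is $T_{(\lambda_1,\sigma),\epsilon}$. Each matrix element of a defining relation is therefore a polynomial in $y$ with infinitely many zeros. Hence $T(y,\sigma)$ is a representation for every $y$. The series of [1] is (8) for the classical families, with $y=[c]$ for odd $n$ and $y=[c-\frac12]$ for even $n$; the sign of the last entry of ${\bf m}$ is absorbed into $y$.

If $\sigma$ is unsigned, then $T(y,\sigma)=T(-y,\sigma)$. By a {\it point} we mean a pair $(y,\sigma)$, with $y$ and $-y$ identified for unsigned $\sigma$.

The $K$-types of $T(y,\sigma)$ are distinct and the raising weights are nonzero. So its composition factors are found by cutting $S_\sigma$ across the arrows with $\qn t^2=y^2$, each resulting box carrying one factor. In particular, $T(y,\sigma)$ is irreducible if and only if $y^2\ne\qn t^2$ for all $t\in\Theta_\sigma$. By (2), equality holds for at most one $t\in\Theta_\sigma$.

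For dominant $\lambda$ and $1\le j\le r$, put
\[
T^j(\lambda,\epsilon)=T\bigl(\epsilon\qn{\lambda_j},\ \lambda\text{ with }\lambda_j\text{ deleted}\bigr).
\]
For $0\le j\le p$, let $B_j(\lambda)$ be the box
\[
l_1>\lambda_1>\dots>l_j>\lambda_j,\qquad \lambda_{j+1}>l_{j+1}>\lambda_{j+2}>\cdots,
\]
where the second chain ends as in (3) and is absent for $j=p$. Inserting $t$ into $\sigma$, we find that the reducible members of the series are the following.

(a) $T^j(\lambda,\epsilon)$ with $1\le j\le p$. Its boxes are $B_{j-1}$ and $B_j$. For even $n$, classical type and $j=p$ there is a third box, obtained from $B_p$ by $l_p\mapsto-l_p$.

(b) $T(0,\sigma)$ for even $n$ in the half-integral family. Its two boxes are $l_p>0$ and $l_p<0$.

For odd $n$, the representation $T^{p+1}(\lambda,\epsilon)$ is irreducible and has the box $B_p$.

For $0\le j<p$, let $D_j(\lambda,\epsilon)$ be the factor of $T^{j+1}(\lambda,\epsilon)$ on $B_j$; thus $D_0(\lambda,\epsilon)=T_{\lambda,\epsilon}$. For even $n$, denote the remaining factors of $T^p(\lambda,1)$ by $D_p^\pm(\lambda)$ in a classical family and by $D_p(\lambda)$ in a nonclassical one. The factors in (b) are denoted by $D_p^\pm(\lambda)$ with $\lambda=(\sigma,0)$.

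\stat{THEOREM 1} {\it Every irreducible representation of $U'_q({\rm so}_{n,1})$, $n\ge3$, is a composition factor of some $T(y,\sigma)$. In particular, its $K$-types lie in one family and have multiplicity one. It is equivalent to exactly one of the following:

{\rm(i)} $T(y,\sigma)$, for a point with $y^2\ne\qn t^2$ for all $t\in\Theta_\sigma$;

{\rm(ii)} $D_j(\lambda,\epsilon)$, $0\le j<p$;

{\rm(iii)} for even $n$, $D_p^\pm(\lambda)$ or $D_p(\lambda)$.}

\medskip
For real $q$, put $\kappa=\ii$ if $q<0$ and $\Lambda=\frac12+\Z$, and $\kappa=1$ otherwise.

\stat{THEOREM 2} {\it If $q$ is not real, the only irreducible unitary representation is the trivial one. For $q>0$, unitary representations occur only in the two classical families. For $q<0$, they occur only in the integral and the nonclassical families. In these families the irreducible unitary representations are exactly the following:

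{\rm(1)} $T(y,\sigma)$ with $\sigma$ signed and $\kappa y\in\ii\R$;

{\rm(2)} $T(y,\sigma)$ with $\sigma$ unsigned and $(\kappa y)^2$ real and less than $|\qn{\min\Theta_\sigma}|^2$;

{\rm(3)} $D_j(\lambda,\epsilon)$, $0\le j<p$, with $\lambda_i=\frac{n+1}2-i$ for all $i>j$;

{\rm(4)} all the representations in {\rm(iii)}.}

\medskip
For $q>0$, imaginary $y$ gives the principal unitary series of [1] if $|y|\le1/\sinh h$, and the strange series otherwise. Real nonzero $y$ gives the supplementary series.

Let $Q$ be the quiver whose vertices are the irreducible representations, and to which every point $(y,\sigma)$ contributes arrows as follows. If $T(y,\sigma)$ is irreducible, it contributes one loop. Otherwise it contributes a pair of opposite arrows for each two factors with adjacent boxes.

\stat{THEOREM 3} {\it The category of representations of finite length is equivalent to the category of finite-dimensional nilpotent representations of $Q$ subject to these relations:

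{\rm(R1)} the product of two arrows contributed by different points is zero;

{\rm(R2)} for a point with three factors, its two cycles of length two at the middle factor are equal.}

\medskip
By the proof of Theorem 1, the components of $Q$, apart from single vertices with a loop, are as follows. For odd $n$ they are the chains
\[
D_0\rightleftarrows D_1\rightleftarrows\dots\rightleftarrows D_{p-1}\rightleftarrows T^{p+1}\circlearrowleft .
\]
For even $n$ and classical type they are the chains $D_0\rightleftarrows\dots\rightleftarrows D_{p-1}$ with both $D_p^\pm$ attached to $D_{p-1}$, and the pairs $D_p^+\rightleftarrows D_p^-$ from (b). For even $n$ and nonclassical type, the two chains with $\epsilon=\pm1$ are attached to a common vertex $D_p(\lambda)$.

\sect{5} The proofs rest on a property of the modules $P_\tau=U\otimes_K\tau$.

\stat{LEMMA 1} {\it For every $K$-type $\tau$, the module $P_\tau$ is a representation, and its homomorphisms into finite-dimensional $U$-modules have zero common kernel.}

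\medskip\noindent{\it Proof.} Put $Y_n=X$ and $Y_i=q^{1/2}I_iY_{i+1}-q^{-1/2}Y_{i+1}I_i$ for $i<n$. The commutation relations in [14, Section 2] give
\[
KY_i\subset\sum_jY_jK,\qquad Y_iY_j-q^{-1}Y_jY_i\in K\quad(i>j).
\]
Let $F_d\subset P_\tau$ be spanned by the $u\otimes v$, where the word $u$ contains $X$ at most $d$ times. It is a $K$-submodule, and is spanned by the $Y_1^{a_1}\cdots Y_n^{a_n}\otimes v$ with $\sum a_i\le d$. Hence $\dim F_d\le\binom{n+d}n\dim\tau$, which proves the first assertion.

The map $I_i\mapsto F_i-q\,q^{-H_i}E_i$, in the usual Chevalley generators, embeds $U$ into $U_q({\rm sl}_{n+1})$ ([16] and [14, Theorem 3]), and $\Delta(I_i)=I_i\otimes q^{-H_i}+1\otimes I_i$. Choose a finite-dimensional $U$-module $T\supset\tau$. Its tensor product with the $N$th $q$-symmetric power of $\C^{n+1}$ is a finite-dimensional $U$-module $W$. On monomials $x^a$ of total degree $N$ in $x_1,\dots,x_{n+1}$, the action is
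\begin{equation}
\begin{split}
I_i(v\otimes x^a)={}&q^{a_{i+1}-a_i}I_iv\otimes x^a+[a_i]\,v\otimes x^{a-e_i+e_{i+1}}\\
&-q^{a_{i+1}-a_i-1}[a_{i+1}]\,v\otimes x^{a+e_i-e_{i+1}}.
\end{split}\tag{9}
\end{equation}
The map $v\mapsto v\otimes x_{n+1}^N$ is $K$-linear on $\tau$, so it extends to a homomorphism $\pi:P_\tau\to W$. We show that $\pi$ is injective on $F_N$.

Give $v\otimes x^a$ the degree $a_1+\dots+a_n$. The algebra $K$ preserves this degree, and $X$ raises it by at most one. Let $W_d$ be the projection of $\pi(F_d)$ onto degree $d$; it is a $K$-submodule. We claim that $W_d\supset\tau\otimes x^a$ for all $a$ of degree $d\le N$.

This is clear for $d=0$. For $d>0$, use induction on $d$, and then descending induction on the largest $i\le n$ with $a_i>0$. Put $b=a-e_i+e_{i+1}$. If $i=n$, apply $X$ to elements of $\pi(F_{d-1})$ whose top components lie in $\tau\otimes x^b$, and note that $[b_{n+1}]\ne0$. If $i<n$, apply $I_i$ to $\tau\otimes x^b\subset W_d$. The first two terms of (9) lie in $W_d$ by induction, and the third is a nonzero multiple of $v\otimes x^a$. This proves the claim.

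It follows that
\[
\dim\pi(F_N)\ge\sum_{d\le N}\dim W_d\ge\binom{n+N}n\dim\tau\ge\dim F_N .
\]
Since $N$ is arbitrary, the lemma is proved. $\square$

\medskip
Every representation decomposes as $V=\bigoplus_\tau\tau\otimes M_\tau(V)$, where
\[
M_\tau(V)={\rm Hom}_K(\tau,V)={\rm Hom}_U(P_\tau,V).
\]
The functors $M_\tau$ are exact. Let $A(\tau,\tau')$ be the space of natural transformations $M_\tau\to M_{\tau'}$. By Yoneda's lemma it equals $M_{\tau'}(P_\tau)$. Put $O_\sigma=\C[y]$ for signed $\sigma$ and $O_\sigma=\C[y^2]$ for unsigned $\sigma$, so that points are the maximal ideals of the rings $O_\sigma$.

\stat{LEMMA 2} {\it There are $Z_a\in A(\tau,\tau')$, one for each arrow $a:\tau\to\tau'$, such that $X=\sum_aC_a\otimes Z_a$ in every representation. The space $A(\tau,\tau')$ is spanned by the products of the $Z_a$ along paths from $\tau$ to $\tau'$. Evaluation on the representations $T(y,\sigma)$ is an injection
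\begin{equation}
A(\tau,\tau')\longrightarrow\bigoplus_{\sigma:\ \tau,\tau'\in S_\sigma}O_\sigma . \tag{10}
\end{equation}
The sum is finite, and the map is compatible with composition.}

\medskip\noindent{\it Proof.} Suppose that an element of $A(\tau,\tau')$ vanishes on all $T_{\lambda,\epsilon}$. By complete reducibility it vanishes on all finite-dimensional modules. The corresponding map $\tau'\to P_\tau$ then has its image in the common kernel of Lemma 1, so the element is zero.

The block of $X$ from $\tau$ to $\tau'$ belongs to ${\rm Hom}(\tau,\tau')\otimes A(\tau,\tau')$. Apply to its first factor a linear form which kills $C_a$, or any linear form if there is no arrow $a:\tau\to\tau'$. By (6), the result vanishes on all $T_{\lambda,\epsilon}$, and so it is zero. This gives the $Z_a$.

The paths starting at $\tau$ span a submodule of $P_\tau$ containing $1\otimes\tau$, hence all of $P_\tau$. On $T(y,\sigma)$, a path acts by the product of the weights (7) if it stays in $S_\sigma$, and by zero otherwise. So its value lies in $O_\sigma$. The map (10) is injective because every $T_{\lambda,\epsilon}$ is a factor of some $T(y,\sigma)$. The sum is finite because $\sigma_2<l_1$. $\square$

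\sect{6} {\it Proof of Theorem 1.} Let $\tau=\tau_\bl$ and $H_\tau=A(\tau,\tau)$. By (10), $H_\tau$ is a subalgebra of the commutative algebra $\bigoplus_\sigma O_\sigma$. The closed path $\bl\to\bl+e_1\to\bl$ has a nonconstant value in every $O_\sigma$, so $\bigoplus_\sigma O_\sigma$ is a finite module over the algebra which this path generates. Hence $H_\tau$ is finitely generated, and every character of $H_\tau$ extends to $\bigoplus_\sigma O_\sigma$. In other words, every character is evaluation at a point.

Let $L$ be irreducible with $M_\tau(L)\ne0$. Every nonzero map $P_\tau\to L$ is onto, so $M_\tau(L)$ is a simple $H_\tau$-module. It is therefore one-dimensional, and is annihilated by a maximal ideal $\mm$. The pair $(\tau,\mm)$ determines $L$. Indeed, $L$ is a quotient of $P_\tau/\mm P_\tau$, which contains $\tau$ once and is generated by it, and hence has only one irreducible quotient. Now choose a point $(y,\sigma)$ lying over $\mm$. The factor of $T(y,\sigma)$ containing $\tau$ has the same pair $(\tau,\mm)$, so it is equivalent to $L$.

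It remains to find the equivalences between factors. Attach to $T(y,\sigma)$ the quantities
\[
f(t)=(y^2-\qn t^2)f_\sigma(t),\qquad g=y\prod_i\qn{\sigma_i},
\]
where $f$ is regarded as a polynomial in $\qn t^2$. On a factor, a closed path leaving its box acts by zero. A closed path inside the box acts by the product of $(-1)^{r-j}f(t)$ over its raising arrows and of $g$ over its loops. An infinite box has infinitely many labels. Consequently, {\it two infinite-dimensional factors are equivalent if and only if they have the same box, the same $f$ and, if the box carries a loop, the same $g$.}

Suppose that distinct points $(y,\sigma)$ and $(y',\sigma')$ share a factor. A finite box is of the form $B_0(\lambda)$. It occurs only in $T^1(\lambda,\epsilon)$, where it carries $T_{\lambda,\epsilon}$. So the shared factor is infinite-dimensional.

If $\sigma=\sigma'$, then $\sigma$ is signed and $y'=-y\ne0$, so the box carries no loop. This happens only for the box $B_p$, with $n$ even and the family nonclassical.

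If $\sigma\ne\sigma'$, comparison of the roots of $f$ shows that the entries of $\sigma$ and $\sigma'$ together form a dominant row $\lambda$, and that the two representations are $T^i(\lambda,\epsilon)$ and $T^{i'}(\lambda,\epsilon')$. They have a common box only if $\{i,i'\}=\{j,j+1\}$ with $1\le j<r$, and this box is $B_j$. For signed $\lambda$ it carries a loop, which forces $\epsilon=\epsilon'$.

Conversely, the criterion shows that these coincidences do occur. Thus the factors belonging to more than one point are exactly:

($\alpha$) the factor on $B_j$, $1\le j<r$, common to $T^j(\lambda,\epsilon)$ and $T^{j+1}(\lambda,\epsilon)$;

($\beta$) the nonclassical $D_p(\lambda)$, common to $T^p(\lambda,1)$ and $T^p(\lambda,-1)$.

\noindent Removing these repetitions leaves the list (i)--(iii). $\square$

\sect{7} {\it Proof of Theorem 2.} By (1), if one generator acts by zero, then all of them do.

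{\it The case $q+q^{-1}\notin\R$.} Put $J=I_{n-1}$. Comparing the relation $X^2J-(q+q^{-1})XJX+JX^2=-J$ with its adjoint gives $XJX=0$, and so $X^2J+JX^2=-J$. The operator $J$ is diagonalizable with imaginary eigenvalues. If $Jv=\alpha v$, taking the inner product with $v$ gives $\alpha(2\|Xv\|^2+\|v\|^2)=0$. Hence $J=0$, and the representation is trivial.

{\it The case $h=\ii\theta$, $\theta\in\R$.} Here $\theta/\pi$ is irrational. In a finite-dimensional $U$-module the eigenvalues $\ii[l]$ and $\pm[l]_+$ of $I_1$ are imaginary. The automorphism $I_i\mapsto I_{n+1-i}$ shows that the same holds for $X$. So a finite-dimensional unitary representation has $X=0$ and is trivial.

By Theorem 1, an infinite-dimensional irreducible representation has $K$-types with all large values of $l_1$. It therefore contains irreducible $U_3$-modules of one type, with top row $\mu$ taking all large values in a coset of $\Z$. In such a module $I_1$ has simple spectrum, so the Gel'fand--Tsetlin basis is orthogonal for any invariant form. Skew-symmetry of $I_2$ then requires the radicand in (4) to be nonnegative:
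\[
\frac{\cos2t\theta-\cos2\mu\theta}{4\sin^2\theta\,(\cos2t\theta\pm\cos\theta)}\ge0\qquad\text{for }0<t<\mu,\ \ \mu-t\in\Z .
\]
By density we can choose $t$ with $|\cos\theta|<\cos2t\theta<1$, and then a large $\mu$ with $\cos2\mu\theta>\cos2t\theta$. This is a contradiction.

{\it The case of real $q$.} In the families excluded in the theorem, $I_1$ has nonzero real eigenvalues, so there are no unitary representations. We check that in the other families all generators act on $T_{\lambda,\epsilon}$ by skew-Hermitian matrices. For $q>0$ this is clear from (4) and (5).

Let $q<0$. Passing from $|q|$ to $q$ multiplies $[a]^2-[b]^2$, for $a-b\in\Z$, by $(-1)^{2a}$. The numerator of (4) has $2r-1$ such factors, and the product in the denominator has an even number. In the families under consideration, $d(t)$ has the sign $(-1)^{2t}$. So the radicand is positive. Further, $[a]$ is real for $a\in\Z$, while $[a]_+$ for $a\in\frac12+\Z$ and $q^{1/2}-q^{-1/2}$ are imaginary. So (5) and the eigenvalues of $I_1$ are imaginary. The same argument applies for smaller $n$.

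In all these cases $\kappa\qn t$ is real for $t\in\Lambda$, and $|\qn t|$ increases strictly with $|t|$. Fix $\sigma$, put $C'_a=\kappa^{-1}v_aC_a$, and let $\bar a$ be the reverse of $a$ (a loop is its own reverse). By (8), in $T_{(\lambda_1,\sigma),1}$ the operator $X$ is a combination of the $C'_a$ with nonzero real coefficients, equal for $a$ and $\bar a$. Taking $\lambda_1$ large, we obtain $C_a'^*=-C'_{\bar a}$ for all arrows of $S_\sigma$.

Put $\eta=\kappa y$. On the factor of $T(y,\sigma)$ with box $B$, formula (8) reads
\[
X=\sum_{a\text{ not a loop}}(\eta^2-|\qn t|^2)^{1/2}C'_a+\sum_{a\text{ a loop}}\eta\,C'_a .
\]
We claim that this factor is unitary if and only if
\begin{equation}
\begin{split}
&\eta^2\text{ is real and less than }|\qn t|^2\text{ for each label $t$ in }B,\\
&\eta\in\ii\R\text{ if $\sigma$ is signed and $B$ carries a loop.}
\end{split}\tag{11}
\end{equation}
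If (11) holds, the coefficients of all nonzero $C'_a$ are imaginary, so $X$ is symmetric when the Gel'fand--Tsetlin basis is taken to be orthonormal. Conversely, an invariant form makes distinct $K$-types orthogonal, and is a positive multiple of the standard form on each of them. The product of the blocks of $X$ for $\bar a$ and $a$ is then a nonzero nonnegative operator. It equals $-(\eta^2-|\qn t|^2)C_a'^*C'_a$, which gives the first condition. The diagonal blocks $\eta C'_a$ must be Hermitian, which gives the second.

For $B=S_\sigma$, (11) gives (1) and (2); these conditions also imply irreducibility. For the representations (iii), $\eta=\pm|\qn{\lambda_p}|$, all labels satisfy $|t|>\lambda_p$, and there are no loops. So they are unitary.

For $D_j(\lambda,\epsilon)$, the number $\eta=\pm|\qn{\lambda_{j+1}}|$ is real and nonzero. Labels in the first $j$ coordinates exceed $\lambda_{j+1}$, and those in the other coordinates are smaller than $\lambda_{j+1}$ in absolute value. If $\lambda$ is signed, then $B_j$ carries a loop. Thus (11) holds exactly when $\lambda$ is unsigned and each of $l_{j+1},\dots,l_p$ takes only one value on $B_j$. This means that $\lambda_i=\frac{n+1}2-i$ for all $i>j$. $\square$

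\sect{8} {\it Proof of Theorem 3.} For each irreducible $L$, fix a $K$-type $\tau_L$ of $L$ and the corresponding maximal ideal $\mm_L\subset H_{\tau_L}$. If $V$ has finite multiplicities, let $\omega_L(V)$ be the generalized eigenspace of $\mm_L$ in $M_{\tau_L}(V)$. The functor $\omega_L$ is exact. By Section 6, it takes the value $\C$ on $L$ and vanishes on all other irreducible representations.

So $\bigoplus_L\omega_L$ is an exact faithful functor from the category of representations of finite length to finite-dimensional vector spaces. Such a functor identifies the category with that of finite-dimensional continuous modules over the endomorphism algebra $\Gamma$ of the functor [17, Theorem 1.10.1]. We compute $\Gamma$.

Write $\tau,\mm$ for $\tau_L,\mm_L$, and $\tau'$ for $\tau_{L'}$. Complete (10) at $\mm$, and let $\Gamma(L,L')$ be the summand of the completion on which $H_{\tau'}$ acts through its completion at $\mm_{L'}$. Since completion is exact on finite modules,
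\[
\Gamma(L,L')\subset\bigoplus_z\widehat O_z,\qquad\widehat O_z\cong\C[[s]].
\]
Here $z$ runs over the points having both $L$ and $L'$ as factors, and $\widehat O_z$ is the completion of $O_\sigma$ at $z$. Composition is componentwise multiplication.

The space $\omega_{L'}(P_\tau/\mm^kP_\tau)=\Gamma(L,L')/\Gamma(L,L')\mm^k$ is finite-dimensional, and is zero for all but finitely many $L'$. Hence $P_\tau/\mm^kP_\tau$ has finite length. Since $\omega_L=\varinjlim_k{\rm Hom}_U(P_\tau/\mm^kP_\tau,\,\cdot\,)$, Yoneda's lemma shows that $\Gamma(L,L')$ is the space of natural transformations $\omega_L\to\omega_{L'}$. We determine it in three steps.

{\it Step 1. The complete local ring $\Gamma(L,L)$ maps onto each $\widehat O_z$.} It suffices to find a local parameter in the image. The path $\bl\to\bl+e_1\to\bl$ gives $y^2$, up to a nonzero factor and an additive constant. This yields a local parameter unless $\sigma$ is signed and $y=0$ at $z$. In that case $\qn t\ne0$ for all labels. A path which goes to a vertex with a loop, traverses the loop once and returns then gives $y$ times a unit.

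{\it Step 2. If $L$ belongs to two points $z,z'$, then $\Gamma(L,L)$ consists of all pairs of series with equal constant terms.} The constant terms agree because the ring is local. By Step 1, it suffices to find an element $(s,0)$ with $s$ a local parameter at $z$.

In case ($\alpha$), take the path which lowers $l_j$ to $\lambda_j-\frac12$ and returns. Its value has a simple zero at the point of $T^j$. It vanishes identically for the row $\sigma$ of $T^{j+1}$, because it leaves $S_\sigma$.

In case ($\beta$), the points are $(\pm y_0,\sigma)$ with $y_0\ne0$. The path which lowers $l_p$ to $\frac12$ and returns has a value $\varphi$ with a simple zero at both points. Inserting the loop gives a nonzero multiple of $y\varphi$. The ring contains $y^2$, and hence, being complete, its square root $\rho=(y,-y)$. So it contains $(y+\rho)\varphi=(2y\varphi,0)$.

{\it Step 3. Distinct factors.} By ($\alpha$) and ($\beta$), two distinct irreducible representations belong together to at most one point $z$. Number the factors $L_1,L_2,\dots$ of $z$ in increasing order of the coordinate which is cut. For $b\ne c$, every path from $\tau_{L_b}$ to $\tau_{L_c}$ in $S_\sigma$ crosses at least $\max(0,b-c)$ cuts downwards. A path which is monotone in each coordinate crosses exactly this number. By (7), each such crossing contributes a local parameter, and all other raising or lowering arrows contribute units. Together with Step 1, this gives
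\[
\Gamma(L_b,L_c)=s^{\max(0,b-c)}\,\C[[s]].
\]

Now send each arrow $L_b\to L_{b+1}$ of $Q$ to $1\in\widehat O_z$, and each reverse arrow and each loop of $Q$ to $s\in\widehat O_z$, where $z$ is the contributing point. Relations (R1) and (R2) hold. Modulo these relations, a nonzero path of positive length belongs to one point, and is determined by that point, its ends and its length. By Steps 1--3, these paths and the trivial paths map bijectively onto a topological basis of $\Gamma$. Hence $\Gamma$ is the completed path algebra of $Q$ modulo (R1) and (R2). Its finite-dimensional continuous modules are the nilpotent representations. $\square$

\bigskip
\noindent{\bf References}
\medskip

{\parindent=0pt
1. Gavrilik, A. M. and Klimyk, A. U., {\it Lett. Math. Phys.} {\bf 21}, 215 (1991).

2. Gavrilik, A. M., Kachurik, I. I., and Klimyk, A. U., Preprint ITP--90--26E, Kiev, 1990.

3. Gavrilik, A. M., {\it Theoret. and Math. Phys.} {\bf 95}, 546 (1993); Gavrilik, A. M. and Klimyk, A. U., {\it J. Math. Phys.} {\bf 35}, 3670 (1994).

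4. Iorgov, N. Z. and Klimyk, A. U., arXiv:math/9905059.

5. Iorgov, N. Z. and Klimyk, A. U., {\it Int. J. Math. Math. Sci.} {\bf 2005}, 225 (2005); arXiv:math/0702482.

6. Wenzl, H., arXiv:1805.06268.

7. Disch, J., arXiv:2202.13488.

8. Klimyk, A. U., {\it Methods Funct. Anal. Topology} {\bf 3}, no. 3, 13 (1997); arXiv:q-alg/9709035.

9. Harish-Chandra, {\it Trans. Amer. Math. Soc.} {\bf 76}, 26 (1954).

10. Hirai, T., {\it Proc. Japan Acad.} {\bf 38}, 258 (1962).

11. Gel'fand, I. M. and Ponomarev, V. A., {\it Dokl. Akad. Nauk SSSR} {\bf 176}, 243 (1967).

12. Khoroshkin, S. M., {\it Funct. Anal. Appl.} {\bf 15}, 114 (1981).

13. Godement, R., {\it Trans. Amer. Math. Soc.} {\bf 73}, 496 (1952).

14. Iorgov, N. Z. and Klimyk, A. U., arXiv:math/0007105.

15. Samoilenko, Yu. and Turowska, L., {\it Banach Center Publ.} {\bf 40}, 21 (1997).

16. Noumi, M., {\it Adv. Math.} {\bf 123}, 16 (1996).

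17. Etingof, P., Gelaki, S., Nikshych, D., and Ostrik, V., {\it Tensor Categories}, Amer. Math. Soc., Providence, 2015.
\par}

\end{document}
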